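\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pb}{\overline P}
\newcommand{\Ob}{\overline\Omega}

\title[A short existence proof]{A short existence proof for a free boundary Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P\subset\R^n$ be a bounded open convex set containing the origin, and let $k>0$. We give a short proof of the theorem of Collins, Tong and Yau that the equation $\det D^2v=v^{-(n+2)}(-v^\star)^{-k}$, with $v^\star=\ip{y}{\nabla v}-v$ vanishing on $\partial P$, has a solution in $C^\infty(P)\cap C^{1,\alpha}(\Pb)$. One determinant estimate produces a maximizer of a scale invariant functional. A comparison of convex sets with their homothetic copies then gives strict convexity and H\"older continuity of the gradient up to the boundary. The only results quoted from PDE theory are the classical interior estimates.
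\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an anticanonical divisor in a Fano manifold $X$. When $D$ is smooth, Tian and Yau \cite{TY} showed that $X\setminus D$ carries a complete Calabi-Yau metric. Collins and Li \cite{CL} treated divisors with two proportional ample components, for which the model at infinity comes from an ordinary differential equation. With more components the model is governed by a real Monge-Amp\`ere equation on a simplex, which Collins, Tong and Yau \cite{CTY} solved on every convex body. A recent preprint of Li and Liu \cite{LL} constructs the metrics themselves. In this paper we give a simpler proof of the existence theorem of \cite{CTY}.

To state it, fix a real number $k>0$ and a bounded open convex set $P\subset\R^n$ with $0\in P$. Writing $v^\star(y)=\ip{y}{\nabla v(y)}-v(y)$, we look for a positive convex function $v$, with $v^\star<0$ in $P$, such that
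\begin{equation}\label{eq:main}
\begin{cases}
\det D^2v=v^{-(n+2)}(-v^\star)^{-k}&\text{in }P,\\
v^\star=0&\text{on }\partial P.
\end{cases}
\end{equation}
The free boundary appears when one passes to the Legendre transform
\begin{equation}\label{eq:legendre}
u(x)=\max_{y\in\Pb}\big(\ip xy-v(y)\big),\qquad x\in\R^n.
\end{equation}
For any $v\in C(\Pb)$ this is a convex Lipschitz function. Every maximizing $y$ is a subgradient of $u$ at $x$, so wherever $u$ is differentiable, $\nabla u(x)$ is the unique maximizer. The weak form of \eqref{eq:main} asks that $\nabla u$ push the measure $(-u)^k\,dx$ on the unknown set $\{u<0\}$ forward to the measure $v^{-(n+2)}\,dy$ on $P$.

\begin{theorem}[{\cite[Theorem 1.1]{CTY}}]\label{thm:main}
For every such $P$ and $k$, problem \eqref{eq:main} has a positive, strictly convex solution $v\in C^\infty(P)\cap C^{1,\alpha}(\Pb)$, for some $\alpha>0$.
\end{theorem}

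\begin{remark}
Boundedness of $P$ and positivity of $k$ belong to the setting of \cite{CTY}, although the statement there does not repeat them. Remarks \ref{rem:unbounded} and \ref{rem:sharp} show that the theorem extends to unbounded sets containing no line, and that neither hypothesis can simply be dropped.
\end{remark}

The proof in \cite{CTY} minimizes an energy under a nonlinear barycenter constraint. Compactness comes from an integral identity of Tong and Yau \cite{ToY}, John's lemma and the ABP estimate, which bound $|\inf u|$ and $|\{u<0\}|$ from both sides and show that $\{u<0\}$ is balanced about the origin. The equation is obtained by adjusting competitors to satisfy the constraint and applying Kantorovich duality. Regularity is then imported from the optimal transport theory of Caffarelli \cite{Caf92a} and of Jhaveri and Savin \cite{JS}. Collins and Firester \cite{CF} solve a much larger class of equations by a related scheme, with integral estimates and a case analysis in place of the Tong-Yau identity; see also \cite{CFT1}.

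We simplify both halves of this argument. For existence, we maximize a functional that is invariant under translations and dilations of the graph of $u$. We may then assume $\min u=u(0)=-1$, and the only thing left to estimate is the size of $\{u<0\}$. Lemma \ref{lem:bound} does this by Cramer's rule. There is no constraint, so the equation follows from the variations $v+tf$. For regularity, we give a direct proof of the following statement, which is a special case of \cite[Theorem 1.1]{JS} and is due to Caffarelli \cite{Caf92b} when $k=0$. The proof uses no centered sections, affine normalization or Alexandrov estimate.

\begin{theorem}\label{thm:reg}
Let $\Omega,P\subset\R^n$ be any bounded open convex sets, let $v\in C(\Pb)$ be convex, and define $u$ by \eqref{eq:legendre}. Suppose that $\nabla u$ pushes $\mu=w^k\,dx$ on $\Omega$ forward to $\nu=g\,dy$ on $P$, where $k\ge0$, the function $w\in C(\Ob)$ is concave and positive in $\Omega$, and $\Lambda^{-1}\le g\le\Lambda$ for some $\Lambda\geq 1$. Then $u\in C^{1,\alpha}(\Ob)$ and $v\in C^{1,\alpha}(\Pb)$ for some $\alpha=\alpha(n,k,\Lambda)\in(0,1)$, and $\nabla v:\Pb\to\Ob$ is a homeomorphism with inverse $\nabla u$.
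\end{theorem}

Several ingredients are borrowed. From \cite{CTY} we keep the two integrals that make up the functional, the minimization over translations with its barycenter condition, and the replacement of $v$ by the Legendre transform of $u|_{\{u<0\}}$. Lemma \ref{lem:attained} is proved as in \cite[Section 3.1]{CF}. Our functional is a weighted Mahler volume product, and such products are used for transport between cones in \cite{CFT2} and \cite[Section 3]{LL}. The latter also uses the classical device of a basis of maximal determinant. Differentiating a Legendre transform to obtain a transport equation is the method of Gangbo \cite{Gangbo}. Comparing the mass of a section with that of its gradient image is the basic principle of \cite{Caf92b,JS,FJ}. The inequality in Proposition \ref{prop:symmetry} is a form of the engulfing property \cite{GH}, and the passage from it to a H\"older estimate by a differential inequality is due to Forzani and Maldonado \cite{FM}. Our contribution is the shortened variational argument and the direct proof of that inequality on the closed domains.

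In Section \ref{sec:functionals} we introduce the functional, estimate it and compute its variation. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from Theorem \ref{thm:reg}. Section \ref{sec:regularity}, which is independent of those two sections, proves Theorem \ref{thm:reg}.

\section{The functionals and their variations}\label{sec:functionals}

Fix $r>0$ with $B_r\subset P\subset B_{1/r}$, the balls being centered at the origin. Given $v\in C(\Pb)$, not necessarily convex, define $u$ by \eqref{eq:legendre} and put
\[
\Omega=\{u<0\},\qquad v_z(y)=v(y)-\ip zy\quad(z\in\R^n).
\]
The function $u$ is $r^{-1}$-Lipschitz and $u(x)\ge r|x|-\max v$, so $\Omega$ is a bounded open convex set. Since $\min v_z=-u(z)$, we have $z\in\Omega$ exactly when $v_z>0$ on $\Pb$.

Let $\mathcal A$ be the set of $v\in C(\Pb)$ for which $\Omega\neq\emptyset$. It contains all positive continuous functions. On $\mathcal A$ define the positive, finite quantities
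\[
I(v)=\frac1{k+1}\int_{\R^n}(-u)_+^{k+1}\,dx,\qquad
J(v)=\frac1{n+1}\,\inf_{z\in\Omega}\int_Pv_z^{-(n+1)}\,dy,
\]
and
\[
F(v)=I(v)^\theta J(v),\qquad\theta=\frac{n+1}{n+k+1}<1.
\]
The Legendre transforms of $v_z$ and of $\lambda v$, $\lambda>0$, are $u(x+z)$ and $\lambda u(x/\lambda)$. Hence $I$ and $J$ are unchanged by $v\mapsto v_z$, and
\begin{equation}\label{eq:scaling}
I(\lambda v)=\lambda^{n+k+1}I(v),\qquad J(\lambda v)=\lambda^{-(n+1)}J(v).
\end{equation}
So, without changing $F$, we can arrange that $\min u=u(0)=-1$. We then call $v$ \emph{normalized}. A normalized function satisfies $v\ge1$ and $B_r\subset\Omega$.

\begin{lem}\label{lem:bound}
If $v$ is normalized, then $F(v)\le C(n)\big(r^{n-1}\sup_{x\in\Omega}|x|\big)^{\theta-1}$.
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_n\in\Ob$ maximizing $d=|\det(x_1,\dots,x_n)|$. Since $B_r\subset\Omega$, we have $d\ge r^{n-1}\sup_\Omega|x|$. By Cramer's rule every point of $\Omega$ has the form $\sum t_ix_i$ with $|t_i|\le1$, so $I(v)\le|\Omega|\le2^nd$.

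Next, $v\ge1$, and $v(y)\ge\ip{x_i}y_+$ because $u(x_i)\le0$. Average these $n+1$ inequalities and use $s_+=(s+|s|)/2$. With $z=\frac1{2(n+1)}\sum x_i$, this gives
\[
v_z(y)\ge\frac1{2(n+1)}\Big(2+\sum_{i=1}^n|\ip{x_i}y|\Big).
\]
Thus $z\in\Omega$. The function $(2+\sum|\eta_i|)^{-(n+1)}$ is integrable on $\R^n$, so the substitution $\eta_i=\ip{x_i}y$ yields $J(v)\le C(n)/d$. Therefore $F(v)\le C(n)d^{\theta-1}$, and the lemma follows because $\theta<1$.
\end{proof}

\begin{lem}\label{lem:attained}
If $v\in\mathcal A$ is Lipschitz, the infimum defining $J(v)$ is attained in $\Omega$.
\end{lem}

\begin{proof}
By Fatou's lemma, $z\mapsto\int_Pv_z^{-(n+1)}$ is lower semicontinuous on $\Ob$, so it has a minimum there. If $z\in\partial\Omega$, then $v_z$ vanishes at some $y_0\in\Pb$, and $0\le v_z(y)\le C|y-y_0|$. As $P$ contains a truncated open cone with vertex $y_0$, the integral is infinite. The minimum therefore lies in $\Omega$.
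\end{proof}

\begin{lem}\label{lem:variation}
Suppose that $v\in C(\Pb)$ is positive and that the infimum defining $J(v)$ is attained at $z=0$. Then for $f\in C(\Pb)$ and $t\to0$,
\begin{align}
I(v+tf)&=I(v)+t\int_\Omega f(\nabla u)\,(-u)^k\,dx+o(t),\label{eq:varI}\\
J(v+tf)&\ge J(v)-t\int_Pf\,v^{-(n+2)}\,dy.\label{eq:varJ}
\end{align}
\end{lem}

\begin{proof}
Let $u_t$ be the Legendre transform of $v+tf$. Fix a point $x$ where $u$ is differentiable, and let $y_t$ attain the maximum defining $u_t(x)$. Then
\[
-tf(\nabla u(x))\le u_t(x)-u(x)\le-tf(y_t),
\]
and $y_t\to\nabla u(x)$ because the maximizer at $t=0$ is unique. Hence $\partial_tu_t|_{t=0}=-f(\nabla u)$ almost everywhere. Also $|u_t-u|\le|t|\max|f|$, so the sets $\{u_t<0\}$ stay bounded and \eqref{eq:varI} follows by dominated convergence.

Differentiating in $z$ at the interior minimum $z=0$ gives $\int_Py\,v^{-(n+2)}\,dy=0$. For any $z$ with $(v+tf)_z>0$, convexity of $s\mapsto s^{-(n+1)}$ gives
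\[
\frac{(v+tf)_z^{-(n+1)}}{n+1}\ge\frac{v^{-(n+1)}}{n+1}-\big(tf-\ip zy\big)v^{-(n+2)}.
\]
On integrating over $P$ the term containing $\ip zy$ disappears, and \eqref{eq:varJ} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Existence of a maximizer}

\begin{prop}\label{prop:max}
The supremum of $F$ over $\mathcal A$ is attained by a convex Lipschitz function.
\end{prop}

\begin{proof}
Take a maximizing sequence of normalized functions $v_j$, with corresponding $u_j$ and $\Omega_j$. By Lemma \ref{lem:bound}, the sets $\Omega_j$ lie in a fixed ball $B_L$. The functions
\[
\tilde v_j(y)=\sup_{x\in\Omega_j}\big(\ip xy-u_j(x)\big),\qquad y\in\Pb,
\]
are convex and $L$-Lipschitz, and $1=\tilde v_j(0)\le\tilde v_j\le v_j$. Their Legendre transforms satisfy $\tilde u_j\ge u_j$ everywhere, because $\tilde v_j\le v_j$, and $\tilde u_j\le u_j$ on $\Omega_j$, by the definition of $\tilde v_j$. So replacing $v_j$ by $\tilde v_j$ preserves $\Omega_j$ and $I$, and does not decrease $J$.

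By the Arzel\`a-Ascoli theorem, a subsequence of $\tilde v_j$ converges uniformly to a convex Lipschitz function $v\ge1$. The Legendre transforms also converge uniformly, so $I(\tilde v_j)\to I(v)$. Each $z\in\Omega$ belongs to $\Omega_j$ for large $j$, and testing with these $z$ gives $\limsup J(\tilde v_j)\le J(v)$. Thus $v$ is a maximizer.
\end{proof}

\subsection{The maximizer solves \eqref{eq:main}}

We will use Caffarelli's interior estimate \cite[Theorem 2]{Caf90} (see also \cite[Chapter 4]{Figalli}) in the following form. \emph{If $v$ is strictly convex in $P$ and $\det D^2v=f$ in the Alexandrov sense, where $f\in C^\alpha_{\rm loc}(P)$ is positive and $0<\alpha<1$, then $v\in C^{2,\alpha}_{\rm loc}(P)$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be given by Proposition \ref{prop:max}. By Lemma \ref{lem:attained} and \eqref{eq:scaling}, after replacing $v$ by a suitable $\lambda v_z$ we may assume that $v>0$ on $\Pb$, that the infimum defining $J(v)$ is attained at $z=0$, and that $I(v)=\theta J(v)$. Put
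\[
\mu=(-u)^k\,dx\ \text{ on }\Omega,\qquad\nu=v^{-(n+2)}\,dy\ \text{ on }P.
\]
For $f\in C(\Pb)$, maximality and Lemma \ref{lem:variation} give
\[
0\ge\log F(v+tf)-\log F(v)\ge\frac t{J(v)}\Big(\int f(\nabla u)\,d\mu-\int f\,d\nu\Big)+o(t).
\]
Since $t$ may have either sign, $\nabla u$ pushes $\mu$ forward to $\nu$.

Theorem \ref{thm:reg} now applies with $w=-u$. Thus $v\in C^{1,\alpha}(\Pb)$, and $\nabla v:\Pb\to\Ob$ is a homeomorphism with inverse $\nabla u$. In particular $v$ is strictly convex. By invariance of domain, $\nabla v$ maps $P$ onto $\Omega$ and $\partial P$ onto $\partial\Omega$. Hence $v^\star=u\circ\nabla v$ is negative in $P$ and vanishes on $\partial P$. For every Borel set $E\subset P$,
\[
|\nabla v(E)|=\int_{\nabla v(E)}(-u)^{-k}\,d\mu=\int_E(-v^\star)^{-k}v^{-(n+2)}\,dy.
\]
So the equation in \eqref{eq:main} holds in the Alexandrov sense, with a positive right-hand side in $C^\alpha_{\rm loc}(P)$. Caffarelli's estimate gives $v\in C^{2,\alpha}_{\rm loc}(P)$. The equation is then locally uniformly elliptic, and its right-hand side is a smooth function of $(y,v,\nabla v)$. The usual bootstrap with interior Schauder estimates \cite[Chapters 6 and 17]{GT} gives $v\in C^\infty(P)$.
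\end{proof}

The next two remarks concern the hypotheses and play no part in the proof.

\begin{remark}\label{rem:unbounded}
Suppose that $P$ is unbounded but contains no line. Choose $c$ with $-c$ interior to the polar of $P$, so that $\ell(y)=1+\ip cy$ is comparable to $1+|y|$ on $\Pb$. The projective map $\Phi(y)=y/\ell(y)$ is Lipschitz on $\Pb$. It takes $P$ onto a bounded open convex set $\tilde P\ni0$, and $\partial P$ into $\partial\tilde P$. If $\tilde v$ solves \eqref{eq:main} on $\tilde P$, then $v=\ell\cdot(\tilde v\circ\Phi)$ satisfies
\[
\nabla v=(\nabla\tilde v-\tilde v^\star c)\circ\Phi,\qquad v^\star=\tilde v^\star\circ\Phi,\qquad\det D^2v=\ell^{-(n+2)}(\det D^2\tilde v)\circ\Phi.
\]
Hence $v$ solves \eqref{eq:main} on $P$, and $\nabla v$ is bounded and H\"older continuous on $\Pb$.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $n=1$, let $v$ be a solution, and put $q=-v^\star$ and $Q=(k+1)yv^{-2}-v'q^{k+1}$. Since $q'=-yv''$, the equation gives
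\[
Q'=kqv^{-3},\qquad\Big(\frac{y^2}{2v^2}+\frac{q^{k+2}}{k+2}\Big)'=0.
\]
If $k=0$ and $P$ is bounded, then $Q$ is constant but has opposite signs near the two endpoints. If $k>0$ and $P=\R$, the second identity gives $v\ge c|y|$ with $c>0$. Then $Q(+\infty)\le0\le Q(-\infty)$, although $Q'>0$. So there is no solution in either case.
\end{remark}

\section{Regularity}\label{sec:regularity}

We work under the hypotheses of Theorem \ref{thm:reg}. On $\Ob\times\Pb$ define
\[
G(x,y)=u(x)+v(y)-\ip xy\ge0,\qquad\Gamma=\{G=0\}.
\]
The function $G$ is continuous and convex in each variable, and the differences $G(\cdot,b)-G(\cdot,y)$ and $G(a,\cdot)-G(x,\cdot)$ are affine. We need three simple facts.

First, regard the compact set $\Gamma$ as a relation, and write $\Gamma(A)\subset\Pb$ and $\Gamma^{-1}(E)\subset\Ob$ for images and preimages. Since $(x,\nabla u(x))\in\Gamma$ for almost every $x\in\Omega$, and $\nabla u$ pushes $\mu$ to $\nu$, we have
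\begin{equation}\label{eq:mass}
\mu(A)\le\nu(\Gamma(A)),\qquad\nu(E)\le\mu(\Gamma^{-1}(E))
\end{equation}
for compact $A\subset\Ob$ and $E\subset\Pb$. In particular the two projections of $\Gamma$ are closed sets of full measure, so they are $\Ob$ and $\Pb$.

Second, concavity gives $w((1-\lambda)a+\lambda x)\ge\lambda w(x)$ for $a,x\in\Ob$ and $0<\lambda<1$. Hence
\begin{equation}\label{eq:homothety}
\mu\big((1-\lambda)a+\lambda A\big)\ge\lambda^{n+k}\mu(A).
\end{equation}

Third, let $(x,y)\in\Gamma$, $a,a'\in\Ob$, $b,b'\in\Pb$ and $0<\lambda<1$. Then
\begin{align}
x=\lambda a+(1-\lambda)a'\quad&\Longrightarrow\quad\lambda G(a,y)\le\lambda G(a,b)+(1-\lambda)G(a',b),\label{eq:forward}\\
y=\lambda b+(1-\lambda)b'\quad&\Longrightarrow\quad\lambda G(x,b)\le\lambda G(a,b)+(1-\lambda)G(a,b').\label{eq:backward}
\end{align}
Indeed, the affine function $G(\cdot,b)-G(\cdot,y)$ is nonnegative at $x$. Expanding its value there and dropping the term $(1-\lambda)G(a',y)\ge0$ gives \eqref{eq:forward}. The proof of \eqref{eq:backward} is symmetric.

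\begin{prop}\label{prop:symmetry}
There is $M=M(n,k,\Lambda)>1$ such that
\[
G(x_0,y_1)\le M\,G(x_1,y_0)\qquad\text{for all }(x_0,y_0),(x_1,y_1)\in\Gamma.
\]
\end{prop}

\begin{proof}
Fix $t>G(x_1,y_0)$, put $\eps=\frac1{4(n+k)}$ and $h=t/\eps$, and consider the compact convex sets
\begin{gather*}
S_\tau=\{x\in\Ob:G(x,y_0)\le\tau\},\\
T=\{y\in\Pb:G(x_1,y)\le h\},\qquad W=\{y\in T:G(x_0,y)\le h\}.
\end{gather*}
Then $x_0,x_1\in S_t$ and $y_0,y_1\in T$, and $|T|>0$ by continuity of $G$. We first show that $W$ fills a definite fraction of $T$.

For $i=0,1$, let $A_i=\eps x_i+(1-\eps)S_t\subset S_t$. By \eqref{eq:homothety}, $\mu(A_i)\ge\frac34\mu(S_t)$, so $\mu(A_0\cap A_1)\ge\frac12\mu(S_t)$. By \eqref{eq:forward} with $\lambda=\eps$, $a=x_i$ and $b=y_0$, we have $G(x_i,\cdot)\le h$ on $\Gamma(A_i)$. Thus $\Gamma(A_0\cap A_1)\subset W$, and \eqref{eq:mass} gives
\[
\mu(S_t)\le2\nu(W)\le2\Lambda|W|.
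\]

In the other direction, let $E=\frac12(y_0+T)$. By \eqref{eq:backward} with $\lambda=\frac12$, $a=x_1$ and $b=y_0$, we have $\Gamma^{-1}(E)\subset S_{2h}$. Also $(1-\frac\eps2)x_0+\frac\eps2S_{2h}\subset S_t$, because $G(\cdot,y_0)$ is convex and vanishes at $x_0$. So \eqref{eq:mass} and \eqref{eq:homothety} give
\[
\Lambda^{-1}2^{-n}|T|\le\nu(E)\le\mu(S_{2h})\le(2/\eps)^{n+k}\mu(S_t).
\]
Together these estimates yield $|W|\ge c|T|$ with $c=c(n,k,\Lambda)\in(0,1)$.

Now let $\delta=c/(2n)$. The subset $\delta y_1+(1-\delta)T$ of $T$ has volume at least $(1-\frac c2)|T|$, so it meets $W$. Choose $y'\in T$ with $y=\delta y_1+(1-\delta)y'\in W$. The affine function $\ell=G(x_0,\cdot)-G(x_1,\cdot)$ satisfies $\ell(y)\le h$ and $\ell(y')\ge-h$. Therefore
\[
\delta\,G(x_0,y_1)=\delta\,\ell(y_1)=\ell(y)-(1-\delta)\ell(y')\le2h=2t/\eps.
\]
Letting $t$ decrease to $G(x_1,y_0)$ proves the proposition with $M=2/(\delta\eps)$.
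\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Put $\alpha=1/M$ and $K=\max G$. We claim that
\begin{equation}\label{eq:decay}
G\big(x_0,(1-s)y_0+sb\big)\le Ks^{1+\alpha}\qquad\text{for }(x_0,y_0)\in\Gamma,\ b\in\Pb,\ 0<s\le1.
\end{equation}
Write $y_s=(1-s)y_0+sb$ and $\phi(s)=G(x_0,y_s)$, and choose $x_s$ with $(x_s,y_s)\in\Gamma$. The affine function $\sigma\mapsto\phi(\sigma)-G(x_s,y_\sigma)$ touches the convex function $\phi$ from below at $s$, and equals $-G(x_s,y_0)$ at $\sigma=0$. Wherever $\phi$ is differentiable, Proposition \ref{prop:symmetry} therefore gives
\[
s\phi'(s)=\phi(s)+G(x_s,y_0)\ge(1+\alpha)\phi(s).
\]
Hence $s^{-1-\alpha}\phi(s)$ is nondecreasing, which proves \eqref{eq:decay}.

Fix a ball $B_{2\rho}(p)\subset P$. Let $(x,y),(x',y')\in\Gamma$ and $0<s\le1$ satisfy $|y-y'|\le s\rho$. The ball $(1-s)y+sB_\rho(p)$ is contained in both $(1-s)y+sP$ and $(1-s)y'+sP$. By \eqref{eq:decay}, both $G(x,\cdot)$ and $G(x',\cdot)$ take values in $[0,Ks^{1+\alpha}]$ on this ball. Their difference is affine with gradient $x'-x$, so $s\rho|x-x'|\le Ks^{1+\alpha}$. Letting $s$ decrease to $|y-y'|/\rho$, and using the boundedness of $\Omega$ when $|y-y'|>\rho$, we obtain
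\[
|x-x'|\le C|y-y'|^\alpha\qquad\text{for all }(x,y),(x',y')\in\Gamma.
\]
The conclusion of Proposition \ref{prop:symmetry} is symmetric in the two variables, so the same argument gives $|y-y'|\le C|x-x'|^\alpha$. Since $\Gamma$ projects onto both factors, it is the graph of a homeomorphism between $\Pb$ and $\Ob$ that is H\"older continuous in both directions. Finally, for $(x,y),(x',y')\in\Gamma$,
\[
0\le v(y')-v(y)-\ip x{y'-y}=G(x,y')\le G(x,y')+G(x',y)=\ip{x'-x}{y'-y},
\]
and the right-hand side is at most $C|y'-y|^{1+\alpha}$. Thus $v\in C^{1,\alpha}(\Pb)$ with $\nabla v(y)=x$. In the same way $u\in C^{1,\alpha}(\Ob)$ with $\nabla u(x)=y$.
\end{proof}

\end{document}
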